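\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\ve}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\be}{\mathbf e}
\newcommand{\sE}{\mathsf E}
\newcommand{\sC}{\mathsf C}
\newcommand{\sj}{\mathsf j}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Energy fluctuations in harmonic systems]{Energy Fluctuations out of Equilibrium in Harmonic Systems with Conservative Noise, in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a lattice of harmonic oscillators with a noise that conserves energy and momentum. In every dimension, with or without pinning, we prove a law of large numbers for the energy from arbitrary initial configurations of finite energy, and a functional central limit theorem from local Gibbs states. In particular the unpinned two-dimensional lattice obeys a heat equation on the time scale $\ve^{-2}/\log(1/\ve)$, with an explicit diffusivity.
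\end{abstract}
\maketitle

\section{Introduction}

In a harmonic crystal the normal modes do not interact, and energy travels ballistically \cite{rll}. A tractable substitute for anharmonicity is a local noise that conserves energy and momentum. The Green--Kubo conductivity of the resulting model is finite if the lattice is pinned or $d\ge3$, and infinite otherwise \cite{bbo}. In the finite cases Basile and Olla \cite{bo} showed that the equilibrium space-time covariance of the energy converges to the heat kernel. They conjectured that the unpinned planar lattice is also diffusive, on a corrected scale.

Later work has mostly concerned chains. Jara, Komorowski and Olla \cite{jko} derived the heat equation for the pinned chain and a $3/4$-fractional heat equation for the unpinned one. Their results are about time integrals of the \emph{mean} energy and of the equilibrium covariance. They leave open the dimensions $d\ge2$ and the convergence in probability out of equilibrium. Equilibrium fluctuations of a related chain with two conservation laws are studied in \cite{bgj,bgjs}. In the plane, Basile \cite{ba} obtained a logarithmically rescaled diffusion from the Boltzmann equation that arises for weak noise \cite{bos}. Recently Komorowski, Olla and Simon \cite{kos26} proved a law of large numbers for the pinned chain with velocity flips, under a fourth moment bound on the initial data. They mention momentum conserving noise as a further direction. For velocity flips, non-equilibrium fluctuations were computed in \cite{bkll} assuming local equilibrium.

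Here we treat the model of \cite{bo} for all dimensions and all values of the pinning, at fixed noise strength. Starting from a local Gibbs state, we prove that the energy fluctuation field converges to a Gaussian process. Its equilibrium case contains the covariance limit of \cite{bo} and settles the two-dimensional conjecture. We also prove the hydrodynamic limit in probability, at fixed times and uniformly over all initial configurations of given energy. To our knowledge both statements are new out of equilibrium in every dimension, and in the unpinned plane they are new also in equilibrium.

The proofs rest on three points. The first is an explicit fluctuation-dissipation decomposition, valid whether or not the conductivity is finite. It is a microscopic version of the auxiliary test function used by Mellet \cite{me} for kinetic equations, and it is related to the Poisson equations of \cite{bgj}. The second is that the noise spreads out any configuration of finite energy. This replaces the control of large energies, and we prove it by the Hilbert space argument of the Boltzmann--Gibbs principle \cite[Ch.~11]{kl}, applied to quartic polynomials. The third is that a Gaussian state stays Gaussian conditionally on the noise, a fact used for moment bounds in \cite{be,si}. By time reversal, the law of large numbers shows that the conditional covariance is asymptotically deterministic. This duality is in the spirit of \cite{kmp} and of the second moment duality in \cite{jko}.

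Linearity is used throughout, and anharmonic lattices remain out of reach. We do not treat fluctuations from non-Gaussian initial states.

\section{The dynamics}

Each site $x\in\Z^d$ carries a displacement $q_x\in\R^d$ and a momentum $p_x\in\R^d$. Given $\alpha>0$ and $\nu\ge0$, the Hamiltonian is $\mc H=\sum_xe_x$, where
\[
e_x=\frac12p_x^2+\frac\alpha4\sum_{|y-x|=1}(q_y-q_x)^2+\frac\nu2q_x^2 .
\]
The generator is $L=A+\gamma S$, where $A$ is the Hamiltonian vector field, $\gamma>0$, and $S=\sum_a(K_ap\cdot\partial_p)^2$ is the noise of \cite{bbo,bo}. For $d\ge2$ the index is $a=(x,l,i,j)$ with $1\le l\le d$ and $1\le i<j\le d$, and
\[
K_a=\frac{(v\otimes v)\otimes(\be_i\otimes\be_j-\be_j\otimes\be_i)}{\sqrt{d-1}},\qquad v=\delta_{x+\be_l}-\delta_x .
\]
For $d=1$ the index is $a=x$, and $K_a$ acts only on $(p_{x-1},p_x,p_{x+1})$, which it maps to $6^{-1/2}(p_x-p_{x+1},\,p_{x+1}-p_{x-1},\,p_{x-1}-p_x)$. We write $x_a=x$. Each $K_a$ is antisymmetric, has rank two, and its range consists of vectors of zero sum.

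We use the transform $\hat f(k)=\sum_xf(x)e^{-2\pi ik\cdot x}$, $k\in\T^d$, with the same convention on $\R^d$, and we identify functions of $k$ with Fourier multipliers. The dispersion relation is $\omega(k)=(\nu+4\alpha\sum_j\sin^2\pi k_j)^{1/2}$. The scattering rate, defined by $\sum_aK_a^*K_a=\Phi$, is
\[
\Phi(k)=8\sum_j\sin^2\pi k_j\quad(d\ge2),\qquad \Phi(k)=\tfrac43\sin^2\pi k\,(1+2\cos^2\pi k)\quad(d=1).
\]
We set $g=\gamma\Phi$, so that $g(k)\asymp|k|^2$.

In the variables $(\sqrt\nu q,\sqrt\alpha\nabla q,p)$ the equations of motion are linear and of finite range. They have a unique strong solution in the $\ell^2$ space with weight $(1+|x|)^{-d-1}$, which is mean square continuous in the initial datum. We identify a configuration of finite energy with
\[
\psi=(r,p)\in\HH=\ell^2(\Z^d;\R^d)\oplus\ell^2(\Z^d;\R^d),\qquad r=\omega q,\qquad\mc H=\tfrac12\|\psi\|^2 .
\]
Extend $K_a$ by zero on $r$, and let $\Pi$ be the projection on $p$. Then
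\begin{equation}\label{sde}
d\psi=G\psi\,dt+\sqrt{2\gamma}\sum_aK_a\psi\,dw_a,\qquad G=J-g\Pi,\qquad J=\begin{pmatrix}0&\omega\\-\omega&0\end{pmatrix},
\end{equation}
with independent Wiener processes $w_a$. The solution is $\psi(t)=U_t\psi(0)$, where $U_t$ is a random linear isometry.

There are three regimes, each with a time scale $T=T_\ve$, a macroscopic generator $\mc A$ and a coefficient $D$:
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{ll|c|c|c}
&&T_\ve&\mc A&D\\\hline
\text{(I)}&\nu>0\text{ or }d\ge3&\ve^{-2}&D\Delta&\displaystyle\gamma+\frac1{4\pi^2\gamma}\int_{\T^d}\frac{(\partial_1\omega)^2}{\Phi}\\
\text{(II)}&\nu=0,\ d=2&\ve^{-2}/\log(1/\ve)&D\Delta&\displaystyle\frac{\alpha}{16\pi\gamma}\\
\text{(III)}&\nu=0,\ d=1&\ve^{-3/2}&-D(-\Delta)^{3/4}&\displaystyle\frac{\alpha^{3/4}}{2\sqrt{2\gamma}}
\end{array}
\]
We write $F_t=e^{t\mc A}F$ and denote by $-\lambda(\eta)$ the symbol of $\mc A$. Thus $\lambda(\eta)=D|2\pi\eta|^2$ in (I) and (II), and $\lambda(\eta)=D|2\pi\eta|^{3/2}$ in (III).

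For a bounded function $F$ on $\R^d$, define the symmetric operator $\sE_F$ on $\HH$ by
\[
\mc E_\ve(F,\psi):=\sum_xF(\ve x)e_x=\tfrac12\langle\psi,\sE_F\psi\rangle .
\]
Let $\beta>0$ be the sum of a positive constant and a function in the Schwartz class $\mathscr S$. The \emph{local Gibbs state}, formally proportional to $\exp\{-\sum_x\beta(\ve x)e_x\}$, is the centered Gaussian measure with covariance $\sC_0=\sE_\beta^{-1}$ (see Appendix~\ref{app}). For constant $\beta$ it is the equilibrium measure. We put $\theta_t=e^{t\mc A}(1/\beta)$ and define the fluctuation field
\[
Y^\ve_t(F)=\ve^{d/2}\sum_xF(\ve x)\big[e_x(tT_\ve)-\E e_x(tT_\ve)\big].
\]
The noise of the limit is described by
\[
\Gamma_\theta(F,H)=2dD\,\theta^2\,\nabla F\cdot\nabla H
\]
in (I) and (II). In (III), with $R_\ell F(u)=\int_0^\infty e^{-s}F(u+\ell s)\,ds$, it is described by
\[
\Gamma_\theta(F,H)=\frac{\sqrt2D}{\pi}\,\theta\int_\R(R_{-\ell}\theta)\,(R_\ell F-F)(R_\ell H-H)\,\frac{d\ell}{|\ell|^{5/2}} .
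\]
In all cases Plancherel's identity gives
\begin{equation}\label{gamma1}
\int\Gamma_1(F,F)\,du=2d\int\lambda|\hat F|^2d\eta .
\end{equation}

\begin{theorem}\label{th1}
Let $d\ge1$ and $\nu\ge0$, and start from the local Gibbs state. For $t>0$ and $u\in\R^d$, the configuration at time $tT_\ve$ seen from $\lfloor u/\ve\rfloor$ converges in law to equilibrium at temperature $\theta_t(u)$. For every $t_0$, the field $Y^\ve$ converges in law in $C([0,t_0],\mathscr S')$, and with all mixed moments, to the centered Gaussian process such that, for $s\le t$,
\begin{equation}\label{cov}
\E[Y_t(F)Y_s(H)]=d\int\theta_0^2F_tH_s\,du+\int_0^s\!\!\int\Gamma_{\theta_\tau}(F_{t-\tau},H_{s-\tau})\,du\,d\tau .
\end{equation}
In particular, for constant $\beta$ and continuous $F,H$ of compact support,
\begin{equation}\label{eqcov}
\lim_{\ve\to0}\ve^d\sum_{x,y}F(\ve x)H(\ve y)\operatorname{Cov}\big(e_x(tT_\ve),e_y(0)\big)=\frac d{\beta^2}\int H\,e^{t\mc A}F\,du .
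\end{equation}
\end{theorem}

In (I) and (II) the limit solves $\partial_tY=D\Delta Y+\nabla\cdot(\sqrt{2dD}\,\theta_t\dot W)$, with $\dot W$ a vector-valued space-time white noise. In (I), \eqref{eqcov} is Theorem~2.1 of \cite{bo}. The constants printed there differ from ours by numerical factors, and all of ours are derived below. In (II) the coefficient is \emph{half} of what a truncated Green--Kubo formula predicts: replacing $\gamma\Phi$ by $\gamma\Phi+1/T_\ve$ in the formula of (I) gives $(2D+o(1))\log(1/\ve)$.

The second result allows any configuration of finite energy. Let $\bar\psi(t)=e^{tG}\psi(0)$ be the damped wave issued from it, and let
\[
\mathfrak d_x(t)=\gamma\sum_{a:\,x_a=x}\|K_a\bar\psi(t)\|^2
\]
be its local rate of dissipation, so that $\frac d{dt}\mc H(\bar\psi)=-\sum_x\mathfrak d_x$. Put $k_\ve=\ve$ if $\nu>0$ and $k_\ve=\sqrt\ve$ if $\nu=0$. This is the wave number at which the mean free path $|\nabla\omega|/g$ becomes macroscopic.

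\begin{theorem}\label{th2}
Let $d\ge1$, $\nu\ge0$, $t>0$, and let $F$ be continuous and vanish at infinity.

{\rm(i)} Uniformly over deterministic $\psi(0)$ with $\mc H(\psi(0))\le1$,
\[
\E\Big|\mc E_\ve(F,\psi(tT))-\mc E_\ve(F,\bar\psi(tT))-\int_0^{tT}\sum_xF_{t-s/T}(\ve x)\,\mathfrak d_x(s)\,ds\Big|\longrightarrow0 .
\]

{\rm(ii)} Let $\psi(0)$ depend on $\ve$ and be independent of the noise. Suppose that $\ve^d\mc H(\psi(0))$ is bounded in probability and that, for every $R$,
\begin{equation}\label{noball}
\ve^d\int_{|k|\le Rk_\ve}|\hat\psi(0,k)|^2dk\longrightarrow0\quad\text{in probability}.
\end{equation}
Then $\ve^d\mc E_\ve(F,\psi(tT))-\ve^d\mc E_\ve(F_t,\psi(0))\to0$ in probability.
\end{theorem}

By homogeneity the normalization in (i) is immaterial. Part (i) says that energy is carried by the damped wave until it is dissipated, and from then on evolves with $e^{t\mc A}$. Splittings of the mean energy into mechanical and thermal parts appear in \cite{ko,kos18}. By the Schwarz inequality, \eqref{noball} follows from the square integrability of the energy spectrum assumed in \cite{jko}.

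\section{Energy currents}

We write $\|\cdot\|$ also for the operator norm, and extend $\langle\cdot,\cdot\rangle$ bilinearly to complex vectors. For a bounded operator $B$ put $Q_B(\psi)=\frac12\langle\psi,B\psi\rangle$. By It\^o's formula,
\begin{equation}\label{ito}
dQ_B(\psi)=Q_{\mc LB}(\psi)\,dt+\sqrt{2\gamma}\sum_aQ_{[B,K_a]}(\psi)\,dw_a,
\end{equation}
where
\begin{gather*}
\mc LB=[B,J]+\gamma\mc SB=G^*B+BG+2\gamma\mc KB,\\
\mc SB=\sum_a[[B,K_a],K_a],\qquad\mc KB=\sum_aK_a^*BK_a .
\end{gather*}

Let $W_\xi$ be multiplication by $e^{2\pi i\xi\cdot x}$. Let $\mc M_\xi$ be the space of operators $B=W_\xi b$, where the \emph{symbol} $b(k)$ is a bounded $2\times2$ matrix acting on the pair $(r,p)$, in the same way on all $d$ components. The operator $\mc L$ preserves $\mc M_\xi$. For $d\ge2$ this uses $\sum_{i<j}(\be_i\otimes\be_j-\be_j\otimes\be_i)^2=-(d-1)I$. On $\mc M_\xi$ we use the scalar product $(B,B')=\frac12\int\operatorname{tr}b^*b'\,dk$ and its norm $\|\cdot\|_2$. This is $1/2d$ times the trace per site of $B^*B'$. Hence $B\mapsto[B,J]$ is skew, and summation by parts gives
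\begin{equation}\label{dir}
-\operatorname{Re}(B,\mc LB)=\frac\gamma{2d}\sum_{x_a=0}\|[B,K_a]\|_\HS^2 .
\end{equation}
The matrix entries of $B$ are bounded by $C\|B\|_2$, so $\|\mc KB\|\le C\|B\|_2$. For $B_\xi\in\mc M_\xi$, Plancherel's identity gives
\begin{equation}\label{hs}
\Big\|\int_{\T^d}\varphi(\xi)B_\xi\,d\xi\Big\|_\HS^2=2d\int_{\T^d}|\varphi(\xi)|^2\|B_\xi\|_2^2\,d\xi .
\end{equation}
Since vectors in the range of $K_a$ have zero sum, we have, with $\rho=|k|+|\xi|$,
\begin{equation}\label{zero}
|\widehat{K_a\psi}(k)|\le C|k|\,\|K_a\psi\|,\qquad\|BK_a\|_\HS^2+\|K_aB\|_\HS^2\le C\int\rho^2|b|^2dk .
\end{equation}

All errors will be measured with
\[
n_\ve(k)=\min(1,\ve/|k|)\quad(\nu>0),\qquad n_\ve(k)=\min(1,\ve/|k|^2)\quad(\nu=0).
\]
In each regime $\ve^{-3/2}\le T\le\ve^{-2}$ and $T^{-1/2}\le k_\ve$ for small $\ve$, and
\begin{equation}\label{n}
c\ve\le n_\ve\le\frac{k_\ve}{|k|},\qquad\int n_\ve^2\le Ck_\ve,\qquad\int(|k|+\ve)^2n_\ve^2\le\frac CT .
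\end{equation}
The last bound is the origin of the three time scales. We put $\Lambda=1+|\xi|/\ve$. Define $\sE_\xi\in\mc M_\xi$ by $Q_{\sE_\xi}=\sum_xe^{2\pi i\xi\cdot x}e_x$. By \eqref{f3}, its symbol differs from $I$ by at most $C\Lambda n_\ve$.

\subsection*{Noise current}
This current is a gradient: $S(\frac12p_x^2)=\Delta\phi_x$, with $\phi_x$ given by \eqref{f1}. Therefore
\[
Q_{\mc SW_\xi}=-4\sum_j\sin^2(\pi\xi_j)\sum_xe^{2\pi i\xi\cdot x}\phi_x .
\]
The coefficients of the squares $p_y^2$ in $\phi_x$ add up to one and are symmetric about $x$. It follows that
\begin{equation}\label{noise}
\|\mc SW_\xi\|\le C|\xi|^2,\qquad(W_\xi,\mc SW_\xi)=-4\pi^2|\xi|^2+O(|\xi|^4).
\end{equation}

\subsection*{Hamiltonian currents}
A subscript $-$ denotes evaluation at $k$, and $+$ evaluation at $k+\xi$. Put
\begin{gather*}
\bar g=g_++g_-,\qquad z=\omega_+-\omega_-,\qquad\Omega=\omega_++\omega_-,\\
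N=g_-\omega_+^2+g_+\omega_-^2,\qquad V=\bar gN+z^2\Omega^2,
\end{gather*}
and define $B^0_\xi=W_\xi b_\xi$ by
\begin{equation}\label{b}
b_\xi=\frac{\bar g}V\begin{pmatrix}\bar g\,\omega_+\omega_-&-z\Omega\,\omega_+\\z\Omega\,\omega_-&N\end{pmatrix},\qquad h=1-(b_\xi)_{22}=\frac{z^2\Omega^2}V .
\end{equation}
The operator $B^0_\xi$ equals its transpose, its complex conjugate is $B^0_{-\xi}$, and $B^0_0=I$. Using $z\Omega=\omega_+^2-\omega_-^2$, one checks entry by entry that $G_+^*b_\xi+b_\xi G_-=-\bar g\Pi$. On the other hand $\gamma\mc SW_\xi=-W_\xi\bar g\Pi+2\gamma\mc KW_\xi$, and $\mc K$ sees only the entry $22$. We obtain the exact identity
\begin{equation}\label{exact}
\mc LB^0_\xi=\gamma\mc SW_\xi-2\gamma\mc K(W_\xi h).
\end{equation}

Below, $\sj=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\chi_\ve=1_{\{|k|>k_\ve\}}\nabla\omega/g$. Note that $\ve|\chi_\ve|\le Cn_\ve$.

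\begin{lemma}\label{lb}
For all $\xi\in\T^d$,
\begin{equation}\label{bb}
\|B^0_\xi\|\le C,\qquad|b_\xi-I|\le C\Lambda n_\ve,\qquad\|\mc LB^0_\xi\|\le C\Lambda^4/T .
\end{equation}
If $\xi=\ve\eta$ with $\eta$ fixed, then
\begin{equation}\label{mean}
T\,(W_\xi,\mc LB^0_\xi)\longrightarrow-\lambda(\eta).
\end{equation}
Moreover, in {\rm(I)} and {\rm(II)},
\begin{equation}\label{lin}
T\int\rho^2\,|b_\xi-I-(\xi\cdot\chi_\ve)\sj|^2dk\longrightarrow0 .
\end{equation}
In {\rm(III)}, if $k=\sqrt\ve\kappa+O(\ve)$ with $\kappa\ne0$, then
\begin{equation}\label{frac}
b_\xi(k)\longrightarrow(I-2\pi\ell\eta\,\sj)^{-1},\qquad\ell=\frac{\sqrt\alpha\operatorname{sgn}\kappa}{4\pi^2\gamma\kappa^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\bar g\asymp\rho^2$, and we claim that $V\asymp\Omega^2(\bar g^2+z^2)$. The upper bound follows from $N\le\bar g\Omega^2$. If $\nu>0$, the lower bound follows from $N\ge\nu\bar g$. If $\nu=0$, then $g\asymp\omega^2$ and $\bar g\asymp\Omega^2\le C$, so
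\[
V\ge c\bar g\big[\omega_+^2\omega_-^2+(\omega_+^2-\omega_-^2)^2\big]\ge c'\bar g\Omega^4\ge c''\bar g^2\Omega^2 .
\]
This proves the claim. We also have
\[
(b_\xi)_{11}-(b_\xi)_{22}=\bar gz\,(g_+\omega_--g_-\omega_+)/V,\qquad|g_+\omega_--g_-\omega_+|\le C\Omega^2 .
\]
Hence $|b_\xi-I|\le C\min(1,|z|/\bar g)$ and $h\le C\min(1,|z|/\bar g)^2$. Now $|z|\le C|\xi|$ always, and $|z|\le C|\xi|\rho$ if $\nu>0$. This gives the first two bounds in \eqref{bb}, and $h\le C\Lambda^2n_\ve^2$. By \eqref{zero} and \eqref{n}, $\|\mc K(W_\xi h)\|\le C\int\rho^2h\le C\Lambda^4/T$. With \eqref{noise} and \eqref{exact}, this gives the third bound.

Fix $\eta$. We have
\[
(W_\xi,\mc K(W_\xi h))=\frac1{2d}\sum_{x_a=0}\Tr(W_\xi^*K_a^*W_\xi hK_a).
\]
Replacing $W_\xi$ and $W_\xi^*$ by $I$ turns the right side into $\frac12\int\Phi h$. The error is at most $C\ve\int\rho h\le C\ve(\int h)^{1/2}(\int\rho^2h)^{1/2}=o(1/T)$. Thus
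\begin{equation}\label{mean2}
-T\,(W_\xi,\mc LB^0_\xi)=4\pi^2\gamma|\eta|^2\,T\ve^2+T\int gh\,dk+o(1).
\end{equation}
On any set of $k$ where, uniformly, $g_\pm/g\to1$, $\omega_\pm/\omega\to1$, $\ve/g\to0$ and $z=\xi\cdot\nabla\omega+o(\ve)$, formula \eqref{b} gives
\begin{equation}\label{expand}
b_\xi-I=\frac{(\xi\cdot\nabla\omega)\,\sj+o(\ve)}g,\qquad gh=\frac{(\xi\cdot\nabla\omega)^2+o(\ve^2)}g .
\end{equation}

In (I) we apply this at each $k\ne0$. The function $T(|k|+\ve)^2n_\ve^2$ is bounded by a constant if $\nu>0$, and by $C|k|^{-2}$ if $\nu=0$. Dominated convergence gives \eqref{mean} and \eqref{lin}.

In (II) we apply it on $\mc U=\{\sqrt\ve\log(1/\ve)\le|k|\le1/\log(1/\ve)\}$. The complement is negligible, because
\[
T\int_{\mc U^c}(|k|+\ve)^2n_\ve^2\le C\,\frac{\log\log(1/\ve)}{\log(1/\ve)} .
\]
Since $T\ve^2\int_{\mc U}|k|^{-2}\le C$, we get \eqref{lin}. On $\mc U$ we have $g\sim8\pi^2\gamma|k|^2$ and $\nabla\omega=2\pi\sqrt\alpha\,k/|k|+o(1)$. In polar coordinates,
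\[
T\int gh=\frac{\pi\alpha|\eta|^2}{2\gamma\log(1/\ve)}\int_{\sqrt\ve\log(1/\ve)}^{1/\log(1/\ve)}\frac{ds}s+o(1)\longrightarrow\frac{\pi\alpha|\eta|^2}{4\gamma}=\lambda(\eta).
\]

In (III), $g_\pm/\ve\to4\pi^2\gamma\kappa^2$, $z/\ve\to2\pi\sqrt\alpha\,\eta\operatorname{sgn}\kappa$ and $\omega_+/\omega_-\to1$. This gives \eqref{frac}. Dominated convergence in $\kappa$ and the change of variables
\begin{equation}\label{change}
4\pi^2\gamma\kappa^2\,d\kappa=\frac D{\sqrt2\,\pi}\,\frac{d\ell}{|\ell|^{5/2}}
\end{equation}
yield
\[
T\int gh\longrightarrow\frac D{\sqrt2\,\pi}\int_\R\frac{(2\pi\ell\eta)^2}{1+(2\pi\ell\eta)^2}\,\frac{d\ell}{|\ell|^{5/2}}=D|2\pi\eta|^{3/2}.
\]
In (II) and (III) the first term on the right of \eqref{mean2} tends to zero.
\end{proof}

\section{Boltzmann--Gibbs principle}

We begin with an observation on the noise. For $d=1$, the rotation $e^{sK_a}$ of angle $2\pi/3$ permutes three consecutive momenta cyclically. For $d\ge2$, the rotation of angle $\pi$ exchanges the components $i,j$ of two neighboring momenta. So these rotations generate all finite even permutations of the sites, acting on the momenta (on their components $i,j$ if $d\ge2$). The orbit of an $n$-tuple of sites that are not all equal meets infinitely many translation classes. Consequently:
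\begin{itemize}
\item[(P)] a kernel on $(\Z^d)^n$ that is invariant under translations and finite even permutations of $\Z^d$, and square summable modulo translations, is supported on the diagonal.
\end{itemize}

\subsection*{Quadratic functions}
We now complete the fluctuation-dissipation decomposition.

\begin{proposition}\label{fd}
There are operators $B_{\ve,\eta}\in\mc M_{\ve\eta}$, measurable in $\eta$, equal to their transposes and with $\overline{B_{\ve,\eta}}=B_{\ve,-\eta}$, such that for every $\eta$
\[
\ve^{-1}\|B_{\ve,\eta}-B^0_{\ve\eta}\|\to0,\qquad\|T\mc LB_{\ve,\eta}+\lambda(\eta)B_{\ve,\eta}\|_2\to0 .
\]
Both quantities are bounded uniformly in $\ve$ and in bounded $\eta$. In particular the symbol of $B_{\ve,\eta}-W_{\ve\eta}$ is bounded by $Cn_\ve$, uniformly for bounded $\eta$.
\end{proposition}

\begin{proof}
The operator $\mc L$ is bounded on the completion of $\mc M_0$ in $\|\cdot\|_2$. Suppose that $y$ is orthogonal to its range. By \eqref{dir}, $y$ commutes with every $K_a$. Hence $y_{12}\Phi=\Phi y_{21}=0$, and $y_{22}$ is constant by (P). Moreover $\mc Sy=0$, so $\mc L^*y=0$ gives $[y,J]=0$, that is $y_{11}=y_{22}$. Thus $y$ is a multiple of $I$. It follows that $v-(I,v)I$ lies in the closure of $\mc L\mc M_0$ for every $v\in\mc M_0$.

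Let $\xi=\ve\eta$. By \eqref{exact} and \eqref{bb}, $T\mc LB^0_\xi=W_\xi v$, where $v$ is bounded and belongs to the finite dimensional space $\mc V$ spanned by $e^{2\pi ik\cdot x}\Pi$, $|x|\le2$. By approximating a basis of $\mc V$ slowly enough, we find linear maps $u_\ve:\mc V\to\mc M_0$ such that
\[
\|u_\ve(v)\|\le C\ve^{-1/4}\|v\|,\qquad\|v-(I,v)I+\mc Lu_\ve(v)\|_2\le o(1)\|v\| .
\]
Set $B=B^0_\xi+T^{-1}W_\xi u_\ve(v)$. Since $\omega$ and $g$ are Lipschitz and the $K_a$ are local, $\|\mc L(W_\xi u)-W_\xi\mc Lu\|\le C|\xi|\,\|u\|$. Therefore $\|T\mc LB-(I,v)W_\xi\|_2\to0$. By \eqref{mean} we have $(I,v)\to-\lambda(\eta)$, and by \eqref{bb} and \eqref{n} we have $\|B-W_\xi\|_2\to0$. Transposition and conjugation commute with $\mc L$ and preserve the norms, so the symmetries are obtained by averaging.
\end{proof}

\subsection*{Quartic functions}
In the rest of this section $\psi(0)$ is deterministic, $\mc H(\psi(0))\le1$, and $\tilde\psi=\psi-\bar\psi$. All estimates are uniform in $\psi(0)$.

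\begin{lemma}\label{spec}
For all $t\ge0$ and almost all $k$,
\[
|e^{tG(k)}|\le Ce^{-ct|k|^2},\qquad\E\big|\hat{\tilde\psi}(t,k)\big|^4\le C .
\]
Consequently, for $B\in\mc M_\xi$ and $\mc N_t(B):=Q_B(\psi(t))-Q_B(\bar\psi(t))$,
\begin{equation}\label{N}
\E\|B\tilde\psi(t)\|^2\le C\|B\|_2^2,\qquad\E|\mc N_t(B)|\le C\|B\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $g\le C\omega$, for small $\delta>0$ the form $|r|^2+|p|^2+\delta(g/\omega)\operatorname{Re}(r\cdot\bar p)$ is equivalent to $|r|^2+|p|^2$. Its derivative along $e^{tG(k)}$ is
\[
-g\big[(2-\delta)|p|^2+\delta|r|^2+\delta(g/\omega)\operatorname{Re}(r\cdot\bar p)\big]\le-cg\,(|r|^2+|p|^2).
\]
This proves the first bound. By Duhamel's formula,
\[
\hat{\tilde\psi}(t,k)=\sqrt{2\gamma}\sum_a\int_0^te^{(t-s)G(k)}\widehat{K_a\psi}(s,k)\,dw_a(s).
\]
By \eqref{zero} and conservation of energy, the quadratic variation of this integral is at most $C\int_0^te^{-2cs|k|^2}|k|^2ds\le C$, almost surely. Burkholder's inequality gives the second bound. The first part of \eqref{N} follows, and the second follows from $2\mc N_t(B)=\langle\psi,B\tilde\psi\rangle+\langle B^{\top}\tilde\psi,\bar\psi\rangle$.
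\end{proof}

\begin{lemma}\label{deloc}
Uniformly in $\psi(0)$,
\[
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\E\sum_x|p_x(s)|^4\,ds=0 .
\]
\end{lemma}

\begin{proof}
Write $\HH=\ell^2(\mathbb X)$ with $\mathbb X=\Z^d\times\{1,\dots,2d\}$. Consider symmetric, translation invariant kernels $f$ on $\mathbb X^4$. Let $|f|_m$ be the $\ell^m$ norm on $\mathbb X^4/\Z^d$, and let $f[\psi]$ be the associated quartic form. If $|f|_1<\infty$, H\"older's inequality bounds the associated four-linear form by $|f|_1$ times the product of the $\ell^4$ norms. In Fourier variables $f[\psi]$ is an integral over $k_1+\dots+k_4=0$. The inequalities of Schwarz and Young therefore give
\begin{equation}\label{young}
|f[\psi]|^2\le|f|_2^2\,(|\hat\psi|^2)^{*4}(0)\le|f|_2^2\,\|\psi\|^4\int|\hat\psi|^4dk .
\end{equation}

The generator acts on kernels as $L_4=-J^{(4)}+\gamma\sum_a(K_a^{(4)})^2$, where the superscript denotes the sum of the actions on the four variables. It is bounded in $|\cdot|_1$ and in $|\cdot|_2$. Indeed, the second term has finite range, and $\omega$ has a summable kernel: it is a multiple of $(1-cP)^{1/2}$, with $c\le1$ and $P$ the transition operator of the simple random walk.

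Let $f_0[\psi]=\sum_{x,i}(p^i_x)^4$. We claim that $f_0$ is in the $|\cdot|_2$-closure of the range of $L_4$. Let $y$ be orthogonal to this range. Then
\[
0=-\langle y,L_4y\rangle=\gamma\sum_{x_a=0}\|K_a^{(4)}y\|^2_{\ell^2(\mathbb X^4)} ,
\]
so $y[\psi]$ is invariant under all the rotations $e^{sK_a}$. Restrict it to finitely supported $\psi$ with $r=0$ and, if $d\ge2$, with all momenta in the plane spanned by $\be_i,\be_j$. By (P) the restriction has the form $\sum_x\mathsf p(p_x)$, with $\mathsf p$ homogeneous of degree four.

If $d=1$, the rotation of angle $\pi$ sends $(3,0,0)$ to $(-1,2,2)$, which forces $\mathsf p=0$. If $d\ge2$, then $\mathsf p(m+v)+\mathsf p(m-v)$ is invariant under rotations of $v$. Taking $m=0$ gives $\mathsf p(v)=c|v|^4$. Taking $m=\be_i$ and $v=\be_i,\be_j$ gives $16c=8c$. Thus $\mathsf p=0$ in all cases, so $y$ is orthogonal to $f_0$, and the claim follows.

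Given $\delta>0$, we can therefore write $f_0=L_4u+f$ with $|u|_1<\infty$, $|f|_1<\infty$ and $|f|_2\le\delta$. By It\^o's formula,
\[
\Big|\frac1\tau\int_0^\tau\E(L_4u)[\psi(s)]\,ds\Big|\le\frac{C|u|_1}\tau .
\]
By Lemma~\ref{spec}, $\|\bar\psi(s)\|_{\ell^\infty}\le\int|\hat{\bar\psi}(s,k)|\,dk\le Cs^{-d/4}$. Hence
\[
|f[\psi(s)]-f[\tilde\psi(s)]|\le C|f|_1\|\bar\psi(s)\|_{\ell^4}\le C|f|_1s^{-d/8}.
\]
Finally, $\E|f[\tilde\psi(s)]|\le C\delta$ by \eqref{young} and Lemma~\ref{spec}. Let $\tau\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Hydrodynamic limit}

Fix $\eta$, and write $\xi=\ve\eta$, $B=B_{\ve,\eta}$ and $\lambda=\lambda(\eta)$. We first show that the martingale in \eqref{ito} is negligible.

\begin{lemma}\label{mart}
Uniformly over deterministic $\psi(0)$ with $\mc H(\psi(0))\le1$,
\[
\int_0^tT\sum_a\E|Q_{[B,K_a]}(\psi(sT))|^2\,ds\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
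Write $B=W_\xi+B'$. Let $|p|_a$ be the norm of the restriction of $p$ to the sites on which $K_a$ acts. We have $|Q_{[W_\xi,K_a]}(\psi)|\le C\ve|p|_a^2$. Since $T\ve^2\le1$, the contribution of $W_\xi$ vanishes by Lemma~\ref{deloc}.

Since $B'$ equals its transpose, $|Q_{[B',K_a]}(\psi)|\le|p|_a\|K_aB'\psi\|$. Put $m=\sqrt T(|k|+\ve)n_\ve$, so that $\int m^2\le C$ by \eqref{n}. For every $f\in\HH$, by Proposition~\ref{fd},
\begin{equation}\label{two}
T\sum_a\|K_aB'f\|^2\le C\int m^2|\hat f|^2,\qquad T\sup_a\|K_aB'f\|^2\le C\Big(\int m|\hat f|\Big)^2 .
\end{equation}
At time $sT$, split $\psi$ into three parts: the part of $\tilde\psi$ with frequencies in $\{m\le R\}$, the rest of $\tilde\psi$, and $\bar\psi$. Apply the first inequality in \eqref{two} to the first part. Apply the second one to the other two parts, together with the Schwarz inequality, Lemma~\ref{spec} and $\sum_a|p|_a^2\le C$. The set $\{m>R\}$ has measure at most $CR^{-2}$, so
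\[
T\sum_a\E|Q_{[B',K_a]}(\psi(sT))|^2\le C\Big[R^2\,\E\sup_x|p_x(sT)|^2+R^{-2}+\int m^2e^{-csT|k|^2}dk\Big].
\]
The time integral of the first term vanishes by Lemma~\ref{deloc}. The last term is bounded, and it tends to zero for $s>0$ because $m^2\le2(T|k|^2+1)$. Let $\ve\to0$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\psi(0)$ be deterministic with $\mc H(\psi(0))\le1$. Here $o(1)$ denotes a term that vanishes in $L^1$, uniformly in $\psi(0)$. By \eqref{ito},
\[
d\mc N_s(B)=\big[\mc N_s(\mc LB)+2\gamma Q_{\mc KB}(\bar\psi(s))\big]ds+\sqrt{2\gamma}\sum_aQ_{[B,K_a]}(\psi(s))\,dw_a ,
\]
and $\mc N_0(B)=0$. Integrate against $e^{-\lambda(t-s/T)}$ over $[0,tT]$. The stochastic integral is $o(1)$ by Lemma~\ref{mart}. The term $\int_0^te^{-\lambda(t-s)}\mc N_{sT}(T\mc LB+\lambda B)\,ds$ is $o(1)$ by \eqref{N} and Proposition~\ref{fd}. Hence
\begin{equation}\label{key}
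\mc N_{tT}(B)=2\gamma\int_0^{tT}e^{-\lambda(t-s/T)}Q_{\mc KB}(\bar\psi(s))\,ds+o(1).
\end{equation}
On either side, $B$ may be replaced by any of $W_\xi$, $\sE_\xi$, $B^0_\xi$, since these differ from $B$ by $o(1)$ in $\|\cdot\|_2$. On the left this follows from \eqref{N}. On the right it follows from
\[
|Q_{\mc KB'}(\bar\psi)|\le C\|B'\|_2\sum_x\mathfrak d_x\quad(B'\in\mc M_\xi),\qquad\int_0^\infty\sum_x\mathfrak d_x\,ds\le1 .
\]

Take $\sE_\xi$ on the left and $W_\xi$ on the right. Since
\[
2\gamma Q_{\mc KW_\xi}(\bar\psi)=\sum_x\big(e^{2\pi i\xi\cdot x}+O(\ve)\big)\mathfrak d_x ,
\]
we obtain (i) for $F(u)=e^{2\pi i\eta\cdot u}$. Each of the three terms in (i) is bounded by $\|F\|_\infty$. Fourier inversion and dominated convergence give (i) for $F\in\mathscr S$, and uniform approximation gives the general case.

Now take $B^0_\xi$ on the right of \eqref{key}, and use
\[
2\gamma Q_{\mc KB^0_\xi}(\bar\psi)=Q_{\mc LB^0_\xi}(\bar\psi)-\frac d{ds}Q_{B^0_\xi}(\bar\psi).
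\]
After an integration by parts, and by \eqref{bb}, the integral in \eqref{key} becomes
\[
e^{-\lambda t}Q_{B^0_\xi}(\psi(0))+O\Big(\|\bar\psi(tT)\|^2+\int_0^t\|\bar\psi(sT)\|^2ds\Big).
\]
Say that a bounded family $f_\ve\in\HH$ has \emph{no slow modes} if $\int_{|k|\le RT^{-1/2}}|\hat f_\ve|^2\to0$ for every $R$. If $\psi(0)$ has no slow modes, then $\|\bar\psi(sT)\|\to0$ for all $s>0$, by Lemma~\ref{spec}. In that case, in $L^1$,
\begin{equation}\label{dual}
Q_{W_\xi}(\psi(tT))-e^{-\lambda t}Q_{B^0_\xi}(\psi(0))\longrightarrow0,
\end{equation}
and the same holds with $\sE_\xi$ in place of $W_\xi$.

Suppose that $\int_{|k|\le Rk_\ve}|\hat\psi(0,k)|^2dk\to0$ for every $R$. Then there are no slow modes, and
\[
|Q_{B^0_\xi-\sE_\xi}(\psi(0))|\le C\|n_\ve\hat\psi(0)\|_{L^2}\to0 .
\]
Multiplying the data by a constant times $\ve^{-d/2}$, this proves (ii) for deterministic data and plane waves. General $F$ are handled as before. For random data, choose $R_\ve\to\infty$ so slowly that \eqref{noball} holds with $R=R_\ve$, and condition on $\psi(0)$.
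\end{proof}

\subsection*{Local equilibrium}
From now on the system starts from the local Gibbs state. Conditionally on the noise $w$, the configuration at time $t$ is centered Gaussian with covariance $\sC_t=U_t\sC_0U_t^*$, and $\|\sC_t\|\le\sup\theta_0$ (Appendix~\ref{app}). The Fourier transforms of $\beta$ and $\theta_t$ are finite measures. Let $\mc R(r,p)=(r,-p)$ and
\[
\Theta_t=\int\mc RB^0_{\ve\zeta}\mc R\;\hat\theta_t(d\zeta).
\]

\begin{lemma}\label{le}
If the deterministic families $f_\ve,f'_\ve$ have no slow modes, then for $t>0$
\[
\E\big|\langle f_\ve,\sC_{tT}f'_\ve\rangle-\langle f_\ve,\Theta_tf'_\ve\rangle\big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Both operators are symmetric, so we may take $f'_\ve=f_\ve$. By Appendix~\ref{app}, $U_t^*$ has the law of $\mc RU_t\mc R$, and $\sC_0$ commutes with $\mc R$. Thus $\langle f_\ve,\sC_{tT}f_\ve\rangle$ has the law of $2Q_{\sC_0}(\psi(tT))$, where $\psi$ is the finite energy solution with $\psi(0)=\mc Rf_\ve$. Write $F^\ve$ for multiplication by $F(\ve x)$. Then
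\begin{equation}\label{C0}
\sC_0-\theta_0^\ve=\sC_0(\beta^\ve-\sE_\beta)\theta_0^\ve=\sC_0\iint(W_{\ve\zeta}-\sE_{\ve\zeta})W_{\ve\zeta'}\,\hat\beta(d\zeta)\hat\theta_0(d\zeta').
\end{equation}
The integrand is bounded, and it tends to zero in $\|\cdot\|_2$. By \eqref{N}, and since $\|\bar\psi(tT)\|\to0$, we get $\E\|(\sC_0-\theta_0^\ve)\psi(tT)\|\to0$. It remains to integrate \eqref{dual} against $\hat\theta_0$.
\end{proof}

Call a bounded family $f_\ve$ \emph{localized} if, for all $\zeta$ and $R$,
\[
\|(W_{\ve\zeta}-I)f_\ve\|\to0,\qquad\int_{|k|\le Rk_\ve}|\hat f_\ve|^2\to0 .
\]
Every convergent family is localized. For a localized family, \eqref{bb} and \eqref{n} give
\begin{equation}\label{loc}
\|\Theta_tf_\ve-\theta_t(0)f_\ve\|\longrightarrow0 .
\end{equation}
The hypothesis of Lemma~\ref{le} is invariant under translations. Conjugating an element of $\mc M_{\ve\zeta}$ by the translation $\lfloor u/\ve\rfloor$ multiplies it by a phase that converges to $e^{2\pi i\zeta\cdot u}$. So the same conclusions hold around $\lfloor u/\ve\rfloor$, with $\theta_t(u+\cdot)$ in place of $\theta_t$.

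Each component of $\sqrt\nu q_x$, $\nabla q_x$ and $p_x$ is of the form $\langle f,\psi\rangle$ with $f\in\HH$. The conditional covariances of these variables, seen from $\lfloor u/\ve\rfloor$, therefore converge in probability to those of equilibrium at temperature $\theta_t(u)$. This proves the first assertion of Theorem~\ref{th1}.

\section{Fluctuations}

Let $\mathscr S_0$ be the set of real $F$ with $\hat F\in C_c^\infty(\R^d\setminus\{0\})$. It is dense in $L^2$ and invariant under $e^{t\mc A}$. For $F\in\mathscr S_0$ put $B_F=\int\hat F(\eta)B_{\ve,\eta}\,d\eta$, a real symmetric operator. By \eqref{hs} and Proposition~\ref{fd},
\begin{equation}\label{BF}
\ve^{d/2}\|B_F-\sE_F\|_\HS+\ve^{d/2}\|T\mc LB_F-B_{\mc AF}\|_\HS\longrightarrow0 .
\end{equation}
This holds uniformly over the functions $F_s$, $s\ge0$, because $|\hat F_s|\le|\hat F|$. Apply It\^o's formula to $B_{F_{t-s/T}}$, and bound the errors by Lemma~\ref{mom}. We obtain, in $L^2$,
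\begin{equation}\label{mild}
Y^\ve_t(F)=Y^\ve_0(F_t)+\sqrt{2\gamma}\,\ve^{d/2}\sum_a\int_0^{tT}Q_{[B_{F_{t-s/T}},K_a]}(\psi(s))\,dw_a(s)+o(1).
\end{equation}
The main step is to identify the quadratic variation.

\begin{lemma}\label{qv}
Let $F\in\mathscr S_0$, $t>0$ and $Z_a=[B_F,K_a]$. Then, in $L^1$,
\[
\mc Q_\ve:=2\gamma\ve^dT\sum_aQ_{Z_a}(\psi(tT))^2\longrightarrow\int\Gamma_{\theta_t}(F,F)\,du .
\]
\end{lemma}

\begin{proof}
Write $\sC=\sC_{tT}$. Each $Z_a$ has rank at most four. By \eqref{BF} and \eqref{gamma1},
\begin{equation}\label{total}
\gamma\ve^dT\sum_a\|Z_a\|_\HS^2=-\ve^dT\Tr(B_F\,\mc LB_F)\longrightarrow\int\Gamma_1(F,F)\,du .
\end{equation}

\emph{Step 1: the conditional variance.} Let $\tilde Z_a=\sC^{1/2}Z_a\sC^{1/2}$. By Wick's formula, $\operatorname{Cov}(Q_{Z_a}^2,Q_{Z_b}^2\mid w)$ is a finite sum of products of traces of words in $\tilde Z_a$ and $\tilde Z_b$. Each letter occurs twice in each product, and at least one word contains both letters. Since the ranks are bounded, this covariance is at most $C\|\tilde Z_a\tilde Z_b\|_\HS\|Z_a\|_\HS\|Z_b\|_\HS$. Moreover
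\[
\sum_{a,b}\|\tilde Z_a\tilde Z_b\|_\HS^2=\Tr\Big(\sum_a\tilde Z_a^2\Big)^2\le C\Big\|\sum_aZ_a^2\Big\|\sum_a\|Z_a\|_\HS^2 .
\]
We claim that $\|\sum_aZ_a^2\|\le Ck_\ve^2$. Write $B_{\ve,\eta}=W_{\ve\eta}+B'$. The operators $[W_{\ve\eta},K_a]$ are local and of size $O(\ve)$. By \eqref{zero} and \eqref{two}, both $\sum_a\|B'K_af\|^2$ and $\sum_a\|K_aB'f\|^2$ are at most
\[
C\sup_k\,(|k|+\ve)^2n_\ve^2\,\|f\|^2\le Ck_\ve^2\|f\|^2 .
\]
Integration in $\eta$ proves the claim. By the Schwarz inequality and \eqref{total},
\[
\operatorname{Var}(\mc Q_\ve\mid w)\le C(\ve^dTk_\ve^2)^{1/2},
\]
which tends to zero in all three regimes.

\emph{Step 2: reduction to one site.} We have $\E[\mc Q_\ve\mid w]=\int\Gamma^\ve(u)\,du$, where
\[
\Gamma^\ve(u)=\gamma T\sum_{x_a=\lfloor u/\ve\rfloor}\Big[\tfrac12(\Tr Z_a\sC)^2+\Tr(Z_a\sC Z_a\sC)\Big].
\]
Let $\Gamma^\ve_1$ be the same expression for $\beta\equiv1$. In that case $\sC=I$ and $\Tr Z_a=0$, so $\Gamma^\ve_1$ is deterministic and its integral is the left side of \eqref{total}. We have $0\le\Gamma^\ve\le C\Gamma^\ve_1$. We show below that $\Gamma^\ve(u)\to\Gamma_{\theta_t}(F,F)(u)$ in $L^1$, for each $u$ and each $\beta$. In particular $\Gamma^\ve_1\to\Gamma_1(F,F)$ pointwise, hence in $L^1(du)$ by \eqref{total} and Scheff\'e's lemma. Generalized dominated convergence then completes the proof. By the remark after \eqref{loc}, which applies to $B_F$ as well, it suffices to treat $u=0$.

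\emph{Step 3: regimes {\rm(I)} and {\rm(II)}.} Let $X$ be the position operator. For $x_a=0$ and $v\in\mathbb C^d$ define
\[
Z^\ve_a(v)=\ve\sqrt T\,\big[\,v\cdot X+(2\pi i)^{-1}(v\cdot\chi_\ve)\sj,\;K_a\big].
\]
For $f$ in the range of $K_a$, the families $f_\ve=\ve\sqrt T(v\cdot\chi_\ve)\sj f$ are localized. In (I) they converge in $L^2$. In (II),
\[
|\hat f_\ve(k)|\le C(\log1/\ve)^{-1/2}\,|k|^{-1}1_{\{|k|>\sqrt\ve\}} .
\]
So they are bounded, and their mass in $\{|k|\le R\sqrt\ve\}$ is $O(\log R/\log(1/\ve))$. For $|k|>2\sqrt\ve$ we have $|\hat f_\ve(k-\ve\zeta)-\hat f_\ve(k)|\le C\ve|k|^{-2}$, and the $L^2$ norm of this bound vanishes. Thus $Z^\ve_a(v)$ is a sum of boundedly many tensor products of localized families, and it has zero trace.

By \eqref{lin}, \eqref{zero} and Proposition~\ref{fd}, $B_{\ve,\eta}$ may be replaced by $W_\xi+W_\xi(\xi\cdot\chi_\ve)\sj$ in $\sqrt T[B_{\ve,\eta},K_a]$, where $\xi=\ve\eta$. In the second term we can drop $W_\xi$. In the product with $K_a$ on the right this follows from localization. In the other product it follows from $\|K_a(W_\xi-I)\xi\cdot\chi_\ve\|_\HS\le C\ve\|n_\ve\|_{L^2}$. Expanding the first term, we find, in Hilbert--Schmidt norm,
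\begin{equation}\label{linZ}
\sqrt T\,[B_{\ve,\eta},K_a]=Z^\ve_a(2\pi i\eta)+o(1),\qquad\sqrt T\,Z_a=Z^\ve_a(\nabla F(0))+o(1).
\end{equation}
By Lemma~\ref{le} and \eqref{loc},
\[
\Gamma^\ve(0)=\theta_t(0)^2\,\gamma\sum_{x_a=0}\|Z^\ve_a(\nabla F(0))\|_\HS^2+o(1)
\]
in $L^1$. Use the first relation in \eqref{linZ} with $\eta=\nabla F(0)/2\pi$, and then \eqref{dir} and Proposition~\ref{fd}. This shows that $\gamma\sum_{x_a=0}\|Z^\ve_a(\nabla F(0))\|_\HS^2$ converges to $2d\lambda(\eta)=2dD|\nabla F(0)|^2$, as required.

\emph{Step 4: regime {\rm(III)}.} Here $K_0=\pm2^{-1/2}(u_1\otimes u_2-u_2\otimes u_1)$, with the momentum vectors
\[
u_1=(\delta_1-\delta_{-1})/\sqrt2,\qquad u_2=(\delta_1-2\delta_0+\delta_{-1})/\sqrt6 .
\]
Put $B'=B_F-F^\ve$ and $f_\ve=\sqrt TB'u_1$. Since $T\ve^2\to0$ and $|\hat u_2|\le Ck^2$, both $\sqrt T[F^\ve,K_0]$ and $\sqrt TB'u_2$ vanish. Hence $\sqrt TZ_0=\pm2^{-1/2}(f_\ve\otimes u_2+u_2\otimes f_\ve)+o(1)$, and
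\[
\Gamma^\ve(0)=\gamma\langle f_\ve,\sC f_\ve\rangle\langle u_2,\sC u_2\rangle+2\gamma\langle f_\ve,\sC u_2\rangle^2+o(1).
\]
We have $|\hat f_\ve|\le C\sqrt T(|k|+\ve)n_\ve$. So $f_\ve$ is bounded, has no slow modes, and tends weakly to zero. By Lemma~\ref{le} and \eqref{loc},
\[
\Gamma^\ve(0)=\gamma\theta_t(0)\,T\langle u_1,B'\Theta_tB'u_1\rangle+o(1),
\]
and in $B'$ we may replace $B_{\ve,\eta}$ by $B^0_{\ve\eta}$.

Decompose the three factors into plane waves $\eta_1,\zeta,\eta_2$. The resulting terms are bounded uniformly in $\zeta$, so we may pass to the limit in each of them. Put $k=\sqrt\ve\kappa$, and use \eqref{frac}, $|\hat u_1(k)|^2\sim8\pi^2k^2$ and $\mc R\sj\mc R=-\sj$. The integrand is bounded by $C(1+\kappa^2)^{-1}$, and the limit of $\gamma$ times this term is
\[
\int8\pi^2\gamma\kappa^2\Big[\Big(\frac1{1-2\pi\ell\eta_1\sj}-1\Big)\frac1{1+2\pi\ell\zeta\sj}\Big(\frac1{1-2\pi\ell\eta_2\sj}-1\Big)\Big]_{22}d\kappa .
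\]
The entry $22$ of a function of $\sj$ is the average of its values at $i$ and $-i$. The two values have the same integral, by the symmetry $\kappa\to-\kappa$. Finally, $(1-2\pi i\ell\eta)^{-1}$ is the symbol of $R_\ell$. After the change of variables \eqref{change}, we obtain $\Gamma^\ve(0)\to\Gamma_{\theta_t}(F,F)(0)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th1}]
For $F\in\mathscr S$ let $\varphi_\ve(\xi)=\sum_xF(\ve x)e^{-2\pi i\xi\cdot x}$, so that $\sE_F=\int\varphi_\ve\sE_\xi\,d\xi$. Plancherel's identity for the discrete derivatives of $F(\ve\,\cdot)$ gives
\begin{equation}\label{sob}
\ve^d\int_{\T^d}|\varphi_\ve|^2\Lambda^8\,d\xi\le C .
\end{equation}
By \eqref{hs}, $\ve^{d/2}\|\sE_F-F^\ve\|_\HS\to0$. Applying this to $\beta$ minus its value at infinity, and using \eqref{C0}, we get $\ve^{d/2}\|\sC_0-\theta_0^\ve\|_\HS\to0$.

\emph{The initial field.} The variable $Y^\ve_0(F)$ has the law of $\frac12\sum_j\mu_j(\mathsf g_j^2-1)$, where the $\mathsf g_j$ are independent standard Gaussians and the $\mu_j$ are the eigenvalues of $\ve^{d/2}\sC_0^{1/2}\sE_F\sC_0^{1/2}$. We have $\max_j|\mu_j|\le C\ve^{d/2}$ and $\frac12\sum_j\mu_j^2\to d\int\theta_0^2F^2$. So $Y^\ve_0(F)$ is asymptotically Gaussian with this variance.

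\emph{Finite dimensional laws.} Let $F^1,\dots,F^n\in\mathscr S_0$. By \eqref{mild}, up to $o(1)$, $\sum_jY^\ve_{t_j}(F^j)$ is the sum of $Y^\ve_0(\sum_jF^j_{t_j})$ and the final value $M_\ve$ of a continuous martingale. At macroscopic time $s$, the bracket of this martingale grows at the rate $\mc Q_\ve$ of Lemma~\ref{qv}, with the test function $H^s=\sum_j1_{\{s<t_j\}}F^j_{t_j-s}$. The expectation of this rate is bounded uniformly in $s$, by the identity in \eqref{total} and Proposition~\ref{fd}. Hence the total bracket converges in $L^1$ to the constant
\[
\sigma^2=\iint\Gamma_{\theta_s}(H^s,H^s)\,du\,ds .
\]
Stop the martingale when its bracket reaches $\sigma^2+1$, and use the exponential martingale. This gives $\E[e^{iM_\ve}\mid\psi(0)]\to e^{-\sigma^2/2}$ in $L^1$. So the finite dimensional laws converge to those of the process \eqref{cov}.

By Lemma~\ref{mom} and \eqref{hs}, $\|Y^\ve_t(F)\|_{L^m}^2\le C_m\ve^d\sum_xF(\ve x)^2$. By \eqref{gamma1}, the covariance \eqref{cov} is continuous in $L^2(\R^d)$. The convergence therefore extends to all test functions in $\mathscr S$ or $C_c$, and to all mixed moments. For constant $\beta$, \eqref{cov} with $s=0$ is \eqref{eqcov}.

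\emph{Tightness.} Let $F\in\mathscr S$, $P_t=e^{t\mc L}$ and $B^0_F=\int\varphi_\ve B^0_\xi\,d\xi$. By \eqref{hs}, \eqref{n}, \eqref{bb} and \eqref{sob},
\[
\ve^{d/2}\|\sE_F-B^0_F\|_\HS\le C\ve^{1/4},\qquad\ve^{d/2}\|\mc LB^0_F\|_\HS\le C/T .
\]
On Hilbert--Schmidt operators $\mc L$ is bounded and $P_t$ is a contraction. So for $\tau\le1$,
\[
\ve^{d/2}\|P_{\tau T}\sE_F-\sE_F\|_\HS\le C\min(\tau T,\ \ve^{1/4}+\tau)\le C\tau^{1/16},
\]
where the last step distinguishes $\tau\le\ve^4$ from $\tau>\ve^4$. Lemma~\ref{mom} now gives $\|Y^\ve_t(F)-Y^\ve_s(F)\|_{L^m}\le C_m|t-s|^{1/32}$ for $|t-s|\le1$ and every $m$. By Kolmogorov's criterion, $Y^\ve(F)$ is tight in $C([0,t_0],\R)$ for each $F\in\mathscr S$. By Mitoma's theorem \cite{mi}, this property implies tightness in $C([0,t_0],\mathscr S')$.
\end{proof}

\appendix
\section{Gaussian structure and moment bounds}\label{app}

\emph{Time reversal.} Iterating Duhamel's formula in \eqref{sde} gives the Wiener chaos expansion of $\langle f',U_tf\rangle$. Its kernel of order $n$, for $s_1<\dots<s_n$, is
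\[
(2\gamma)^{n/2}\langle f',e^{(t-s_n)G}K_{a_n}e^{(s_n-s_{n-1})G}\cdots K_{a_1}e^{s_1G}f\rangle .
\]
Transposition reverses the order of the factors. It replaces $G$ by $\mc RG\mc R$, and $K_a$ by $-K_a=-\mc RK_a\mc R$. So $U_t^*$ equals $\mc RU_t\mc R$ evaluated on the Wiener processes $s\mapsto w_a(t-s)-w_a(t)$. In particular the two operators have the same law, and $U_t$ is orthogonal.

\emph{The local Gibbs state.} Since $e_x\ge0$, we have $\inf\beta\le\sE_\beta\le\sup\beta$. Let $(f_j)$ be an orthonormal basis of $\HH$, and let the $\mathsf g_j$ be standard Gaussians, independent of each other and of $w$. The local Gibbs state is the law of $\sum_j\mathsf g_j\sC_0^{1/2}f_j$. In the variables $(\sqrt\nu q,\sqrt\alpha\nabla q,p)$ this series converges in the weighted space. By linearity and continuity, the solution is $\psi(t)=\sum_j\mathsf g_jU_t\sC_0^{1/2}f_j$. Thus $\langle f,\psi(t)\rangle$ is defined for every $f\in\HH$. Given $w$, these variables are jointly Gaussian with covariance $\sC_t=U_t\sC_0U_t^*$.

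\begin{lemma}\label{mom}
The map $B\mapsto\mathring Q_t(B)=Q_B(\psi(t))-\E Q_B(\psi(t))$ extends to real symmetric Hilbert--Schmidt operators, and \eqref{ito} holds with $Q_B$ and $Q_{\mc LB}$ centered. For $m\ge2$ and $s\le t$, uniformly in $\ve,s,t$,
\begin{gather*}
\|\mathring Q_t(B)\|_{L^m}\le C_m\|B\|_\HS,\\
\|\mathring Q_t(B)-\mathring Q_s(B)\|^2_{L^m}\le C_m\|B\|_\HS\|P_{t-s}B-B\|_\HS .
\end{gather*}
\end{lemma}

\begin{proof}
First truncate the series at $j\le n$. The energy is then finite, and the conditional covariance is still bounded by $\sup\theta_0$. By \eqref{ito},
\[
\mathring Q_t(B)=\mathring Q_s(P_{t-s}B)+\sqrt{2\gamma}\sum_a\int_s^tQ_{[P_{t-\tau}B,K_a]}(\psi(\tau))\,dw_a(\tau).
\]
If $Z$ has rank at most four, conditional Gaussianity gives $\|Q_Z(\psi(\tau))\|_{L^m}\le C_m\|Z\|_\HS$. By the inequalities of Burkholder and Minkowski, the squared $L^m$ norm of the stochastic term is at most
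\[
C_m\,2\gamma\int_0^{t-s}\sum_a\|[P_\tau B,K_a]\|_\HS^2\,d\tau=C_m\big(\|B\|_\HS^2-\|P_{t-s}B\|_\HS^2\big).
\]
At time zero the state is Gaussian, so $\|\mathring Q_0(B)\|_{L^m}\le C_m\|B\|_\HS$. Taking $s=0$ gives the first bound. The second follows by applying the first to $\mathring Q_s(P_{t-s}B-B)$.

These bounds do not depend on $n$. For $B$ of finite rank, $Q_B(\psi(t))$ converges in $L^m$ as $n\to\infty$. By density, $\mathring Q_t(B)$ converges for every Hilbert--Schmidt $B$. The time integrals and stochastic integrals in \eqref{ito} converge by dominated convergence, since $\sum_a\|[B,K_a]\|_\HS^2\le C\|B\|_\HS^2$.
\end{proof}

\section{Formulas}

For $d\ge2$, the part of $S$ attached to a bond $\{x,y\}$ annihilates $p_x+p_y$ and $|p_y-p_x|^2$, and multiplies $p_y-p_x$ by $-4$. For $d=1$, the part of $6S$ attached to a triple $(a,b,c)$ of consecutive momenta sends $a$ to $b+c-2a$, and $a^2/2$ to $(b-c)^2+a(b+c-2a)$, and similarly for $b$ and $c$. Summing these, we get $Sp=-\Phi p$ and $S(\frac12p_x^2)=\Delta\phi_x$, with $\phi_x$ as in \cite{bo}:
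\begin{equation}\label{f1}
\begin{aligned}
\phi_x&=p_x^2&&(d\ge2),\\
\phi_x&=\tfrac16\big[p_{x+1}^2+4p_x^2+p_{x-1}^2+p_{x+1}p_{x-1}-2p_x(p_{x+1}+p_{x-1})\big]&&(d=1).
\end{aligned}
\end{equation}
The symbol of $\sE_\xi$ is diagonal. Its entry $22$ equals $1$, and its entry $11$ equals
\begin{equation}\label{f3}
\frac{\nu+4\alpha\sum_l\cos(\pi\xi_l)\sin(\pi k_l+\pi\xi_l)\sin(\pi k_l)}{\omega(k+\xi)\,\omega(k)}=1+O\big(\min(1,|\xi|/|k|)\big).
\end{equation}
Indeed, this ratio is bounded by one by the Schwarz inequality, and its numerator is $\omega(k)^2+O(|\xi||k|)$.

\end{document}
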